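\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}

\begin{document}

\title[Metric surfaces of finite lower density]{Quasiconformal uniformization of metric surfaces of finite lower density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider metric surfaces $X$ with locally finite Hausdorff $2$-measure. We prove that if $\liminf_{r\to0^+}r^{-2}\Ha^2(B(x,r))$ is finite at every point, then $X$ is reciprocal, and hence quasiconformally equivalent to a Riemannian surface. Rajala's criterion requires one area bound for all points and radii. Here the bound may depend on the point and is needed only along a sequence of radii. The function $r^2$ cannot be replaced by any function of larger order.

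We also characterize reciprocity by a pointwise condition: $X$ is reciprocal if and only if each point is surrounded by arbitrarily small rings whose two moduli are bounded by a constant depending on the point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{metric surface} is a metric space $(X,d)$ that is homeomorphic to a connected $2$-manifold without boundary and whose Hausdorff measure $\mu=\Ha^2$ is locally finite. The distance need not be a length distance, and no doubling or quantitative connectivity assumption is made. The \emph{lower density} of $X$ at $x$ is
\[
\Theta_*(x)=\liminf_{r\to0^+}\frac{\mu(B(x,r))}{\pi r^2}.
\]

Rajala \cite{Raj17} proved that a metric surface homeomorphic to $\R^2$ is quasiconformally equivalent to a planar domain precisely when it is \emph{reciprocal}; see Definition \ref{def:reciprocal}. Reciprocity is a condition on the moduli of all quadrilaterals, and it is seldom checked directly. The basic sufficient condition is the mass bound
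\begin{equation}\label{eq:mass}
\mu(B(x,r))\le Cr^2\quad\text{for all $x\in X$ and $r>0$}
\end{equation}
of \cite[Theorem 1.6]{Raj17}, through which Rajala's theorem implies the Bonk--Kleiner theorem \cite{BK02}. By \cite{Iko22a}, it is enough that \eqref{eq:mass} holds locally. The problem of finding weaker sufficient conditions is discussed in \cite{MR23} and \cite[Question 5.9]{Nta25b}. We consider the infinitesimal version of \eqref{eq:mass}.

\begin{ques}\label{ques:main}
Is a metric surface reciprocal if its upper density, or merely its lower density, is finite at every point?
\end{ques}

For spheres made of two round hemispheres glued along their boundaries, Ikonen \cite[Theorem 1.1]{Iko22b} showed that a uniform bound for $\Theta_*$ yields a bi-Lipschitz parametrization. Our first result answers Question \ref{ques:main} for all metric surfaces.

\begin{thm}\label{thm:density}
Let $X$ be a metric surface with $\Theta_*(x)<\infty$ for every $x\in X$. Then $X$ is reciprocal. In particular, there is a $(\pi/2)$-quasiconformal homeomorphism from $X$ onto a Riemannian surface.
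\end{thm}

The word ``every'' is essential. The inequality $\Theta_*\le1$ holds almost everywhere on any metric surface. Moreover, collapsing a closed disk in $\R^2$ to a point gives a non-reciprocal surface that is locally Euclidean outside one point.

Our method also gives a necessary and sufficient condition. For $E,F\subset X$, let $\Gamma(E,F)$ be the family of paths meeting both $E$ and $F$. A \emph{ring around $x$} is a pair $A=(F,F')$ of closed topological disks with $x\in\inter F$ and $F\subset\inter F'$. We write $\Gamma(A)=\Gamma(F,X\setminus\inter F')$, and we let $\Gamma^*(A)$ consist of the simple closed paths in $(\inter F')\setminus F$ that separate $F$ from $X\setminus\inter F'$.

\begin{thm}\label{thm:rings}
A metric surface $X$ is reciprocal if and only if every $x\in X$ has the following property.
\begin{enumerate}
\item[(R)] There are rings $A_n=(F_n,F_n')$ around $x$ with $\diam F_n'\to0$ and
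\[
\sup_n\,\max\{\Mod\Gamma(A_n),\Mod\Gamma^*(A_n)\}<\infty.
\]
\end{enumerate}
\end{thm}

Several simplifications of reciprocity were known. The lower bound in Definition \ref{def:reciprocal} always holds \cite{RR19}, the condition on points follows from the upper bound \cite[Theorem 1.8]{NR26}, and it suffices to work locally \cite{Iko22a}. These results leave an estimate that must hold uniformly over all quadrilaterals in an open set. Theorem \ref{thm:rings} asks for one sequence of rings at each point, with no uniformity between points.

Theorem \ref{thm:density} and the sufficiency of (R) are special cases of the next result.

\begin{thm}\label{thm:general}
Let $X$ be a metric surface and $\Sigma\subset X$ a countable set of points of zero capacity, in the sense of \eqref{eq:capacity}. Suppose that each $x\in X\setminus\Sigma$ satisfies (R) or one of the following conditions.
\begin{enumerate}
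\item[(D)] $\Theta_*(x)<\infty$.
\item[(M)] For some $\lambda=\lambda(x)>1$,
\[
\limsup_{r\to0^+}\Mod\Gamma\bigl(\overline B(x,r),X\setminus B(x,\lambda r)\bigr)<\infty.
\]
\end{enumerate}
Then $X$ is reciprocal.
\end{thm}

We outline the proof. The starting point is the weakly quasiconformal parametrization $h$ of Ntalampekos and Romney \cite{NR26}, obtained earlier for length surfaces in \cite{MW21,NR23}. Under our assumptions $h$ is a homeomorphism, and the task is to prove the Sobolev regularity of $f=h^{-1}$. We show that along almost every path, $f$ creates no length outside a set on which a universal estimate holds. The use of Lusin's Condition ($N$) along paths for such a purpose appears in \cite{Wil14}, and for the seam of a glued sphere in \cite{Iko22b}.

A point of finite lower density is of one of two types. At a \emph{round point}, the $h$-images of some small round annuli have bounded modulus. These points are handled by a covering argument in the spirit of Heinonen and Koskela \cite{HK95}, carried out in the plane. At a \emph{neck point}, the surface is pinched at arbitrarily small scales where the area is controlled. The main step is to show that the neck points can be discarded. We cut $X$ into thin layers and prove that the moduli of the pieces surrounding a neck point have a large sum. This is a variant of the classical test for absolute area zero by nested annuli; see \cite[Theorem 2.16]{McM94}. Our pieces are not annuli, however, and they may contain other neck points.

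The assumptions are sharp in the following sense.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $\varphi\colon(0,1]\to(0,\infty)$ satisfy $\varphi(r)\to\infty$ as $r\to0^+$. There are a non-reciprocal metric surface $X$ and $r_0>0$ such that $\mu(B(x,r))\le\varphi(r)r^2$ for all $x\in X$ and $0<r<r_0$.
\item There is a non-reciprocal metric surface $X$ such that every $x\in X$ has zero capacity and satisfies
\[
\liminf_{r\to0^+}\Mod\Gamma\bigl(\overline B(x,r),X\setminus B(x,8r)\bigr)\le4,
\]
and such that $\Theta_*=1$ outside a compact set of Hausdorff dimension zero.
\end{enumerate}
\end{thm}

Thus a lower limit suffices in (D) but not in (M), and $\Sigma$ cannot be an arbitrary set of dimension zero.

Ntalampekos \cite{Nta25a} proved that a reciprocal sphere is quasisymmetrically equivalent to $\mathbb S^2$ if and only if it is doubling, linearly locally connected, and $2$-Loewner. Romney \cite{Rom26} recently showed that this fails for general spheres of finite area. We refer to these papers for the terminology. Theorem \ref{thm:density} gives at once the following.

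\begin{cor}
Let $X$ be a metric surface homeomorphic to $\mathbb S^2$ with $\Theta_*<\infty$ everywhere. Then $X$ is quasisymmetrically equivalent to $\mathbb S^2$ if and only if it is doubling, linearly locally connected, and $2$-Loewner.
\end{cor}

Section \ref{sec:prelim} fixes the notation and states the results that we quote. Round points are studied in Section \ref{sec:round} and neck points in Section \ref{sec:necks}. Theorems \ref{thm:density}, \ref{thm:rings}, and \ref{thm:general} are proved in Section \ref{sec:pointwise}. Section \ref{sec:remarks} contains the proof of Theorem \ref{thm:sharp} and a remark on surfaces with boundary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Open and closed balls in $X$ are denoted by $B(x,r)$ and $\overline B(x,r)$. The component of $B(x,r)$ containing $x$ is denoted by $U(x,r)$. It is open because $X$ is locally path connected. Euclidean disks are denoted by $D(z,r)$, and $\D=D(0,1)$. We write $\Le^n$ for the outer Lebesgue measure on $\R^n$.

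Paths are defined on compact intervals, and $|\gamma|$ is the image of $\gamma$. Rectifiable paths in $X$ are parametrized by arc length unless otherwise stated.

By \cite[2.10.19(5)]{Fed69}, every metric surface satisfies
\begin{equation}\label{eq:federer}
\limsup_{r\to0^+}\frac{\mu(B(x,r))}{\pi r^2}\le1\quad\text{for $\mu$-almost every $x$.}
\end{equation}

\subsection{Modulus and upper gradients}
We refer to \cite[Chapters 5 and 6]{HKST15} for the facts recalled here. A Borel function $\rho\colon X\to[0,\infty]$ is \emph{admissible} for a path family $\Gamma$ if $\int_\gamma\rho\,ds\ge1$ for each rectifiable $\gamma\in\Gamma$. The \emph{modulus} $\Mod\Gamma$ is the infimum of $\int\rho^2\,d\mu$ over such $\rho$. For example, $\rho=r^{-1}\chi_{B(x,2r)}$ gives
\begin{equation}\label{eq:annulus}
\Mod\Gamma\bigl(\overline B(x,r),X\setminus B(x,2r)\bigr)\le r^{-2}\mu(B(x,2r)).
\end{equation}

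A property holds for \emph{almost every} path if it fails only on a family of modulus zero. The paths having a subpath in such a family also form a family of modulus zero. If $\rho\in L^2$ is Borel, then $\int_\gamma|\rho|\,ds<\infty$ for almost every $\gamma$. If $N$ is a Borel set with $\mu(N)=0$, then $\int_\gamma\chi_N\,ds=0$ for almost every $\gamma$.

Let $\Omega\subset X$ be open and $f\colon\Omega\to\R^2$ continuous. A Borel function $g\ge0$ is a \emph{weak upper gradient} of $f$ if $|f(\gamma(a))-f(\gamma(b))|\le\int_\gamma g\,ds$ for almost every rectifiable $\gamma\colon[a,b]\to\Omega$. If there is one in $L^2(\Omega)$, there is an almost everywhere smallest one, denoted by $g_f$. Its restriction to an open set $U\subset\Omega$ is the minimal weak upper gradient of $f|_U$. Moreover, for almost every $\gamma$, the path $f\circ\gamma$ is absolutely continuous and
\begin{equation}\label{eq:chain}
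\int_{f\circ\gamma}\rho\,ds\le\int_\gamma(\rho\circ f)g_f\,ds\quad\text{for all Borel $\rho\ge0$.}
\end{equation}

\begin{lemm}\label{lem:limit}
Let $\rho_n\colon\Omega\to[0,\infty]$ be Borel functions with $\int\rho_n^2\,d\mu\le C$. There is a Borel function $\rho\ge0$ with $\int\rho^2\,d\mu\le C$ such that
\[
\liminf_{n\to\infty}\int_\gamma\rho_n\,ds\le\int_\gamma\rho\,ds<\infty
\]
for almost every rectifiable path $\gamma$ in $\Omega$.
\end{lemm}

\begin{proof}
Let $\rho$ be a weak subsequential limit in $L^2$. By Mazur's lemma, there are finite convex combinations $\widetilde\rho_j$ of $\{\rho_n:n\ge j\}$ converging to $\rho$ in $L^2$. By Fuglede's lemma, after passing to a subsequence, $\int_\gamma\widetilde\rho_j\,ds\to\int_\gamma\rho\,ds<\infty$ for almost every $\gamma$. The claim follows since $\int_\gamma\widetilde\rho_j\,ds\ge\inf_{n\ge j}\int_\gamma\rho_n\,ds$.
\end{proof}

\subsection{Quasiconformal mappings}
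A homeomorphism $h$ between metric surfaces is \emph{$K$-quasiconformal} if $K^{-1}\Mod\Gamma\le\Mod h\Gamma\le K\Mod\Gamma$ for all path families $\Gamma$. A point $x\in X$ has \emph{zero capacity} if
\begin{equation}\label{eq:capacity}
\lim_{r\to0^+}\Mod\Gamma\bigl(\overline B(x,r),X\setminus B(x,R)\bigr)=0\quad\text{for every $R>0$.}
\end{equation}
A \emph{quadrilateral} is a closed topological disk $Q$ whose boundary is divided into four consecutive arcs. We let $\Gamma_1(Q)$ and $\Gamma_2(Q)$ be the families of paths in $Q$ joining the two pairs of opposite arcs.

\begin{defi}\label{def:reciprocal}
A metric surface is \emph{reciprocal} if all its points have zero capacity and there is $\kappa\ge1$ such that
\[
\kappa^{-1}\le\Mod\Gamma_1(Q)\cdot\Mod\Gamma_2(Q)\le\kappa\quad\text{for every quadrilateral $Q$.}
\]
\end{defi}

We use two uniformization theorems. The first combines \cite[Theorem 1.4]{Raj17} with \cite{Rom19} and \cite{Iko22a}; see also \cite[Theorem 1.6]{NR26}.

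\begin{thm}\label{thm:known}
The following are equivalent for a metric surface $X$.
\begin{enumerate}
\item $X$ is reciprocal.
\item Each point has an open neighbourhood that is quasiconformally equivalent to a planar domain.
\item There is a $(\pi/2)$-quasiconformal homeomorphism from $X$ onto a Riemannian surface.
\end{enumerate}
\end{thm}

\begin{thm}[Theorem 1.3 of \cite{NR26}]\label{thm:NR}
For every metric surface $X$, there are a Riemannian surface $Z$ homeomorphic to $X$ and a continuous, proper surjection $h\colon Z\to X$ with connected fibers such that
\begin{equation}\label{eq:weak}
\Mod\Gamma\le\frac4\pi\Mod h\Gamma\quad\text{for every path family $\Gamma$.}
\end{equation}
\end{thm}

The following consequence is known; see \cite[Theorem 7.4]{NR23}. We include the short proof.

\begin{lemm}\label{lem:chart}
Suppose that all points of $X$ have zero capacity. For every $x_0\in X$, there is a homeomorphism $h$ from $D(0,2)$ onto an open subset of $X$ that satisfies \eqref{eq:weak} and $h(0)=x_0$.
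\end{lemm}

\begin{proof}
Let $h$ be as in Theorem \ref{thm:NR}, and suppose that a fiber $h^{-1}(x)$ is a nondegenerate continuum. Choose a closed disk in $Z$ disjoint from it. The paths joining these two continua in $Z$ have positive modulus. Their images lie in $\Gamma(\{x\},X\setminus B(x,R))$ for some $R>0$, and this contradicts \eqref{eq:capacity} and \eqref{eq:weak}. Hence $h$ is a proper continuous bijection, and so a homeomorphism. We compose it with an isothermal chart of $Z$, which preserves modulus.
\end{proof}

\begin{lemm}\label{lem:capacity}
A point satisfying (D), (M), or (R) has zero capacity.
\end{lemm}

\begin{proof}
In each case there is $M$ with the following property. Every neighbourhood of the point $x$ contains an open set $U$ and a closed neighbourhood $F\subset U$ of $x$ with $\Mod\Gamma(F,X\setminus U)<M$. For (D), this follows from \eqref{eq:annulus}.

Given $R$ and $n$, choose such pairs with $U_1\subset B(x,R)$ and $U_{j+1}\subset F_j$ for $j<n$. Let $\rho_j$ be admissible for $\Gamma(F_j,X\setminus U_j)$ with $\int\rho_j^2\,d\mu<M$. Each path in this family has a subpath in the family that lies in $U_j\setminus F_j$ except for its end points. So we may assume that $\rho_j$ vanishes outside $U_j\setminus F_j$. These sets are disjoint. If $\overline B(x,r)\subset F_n$, the function $n^{-1}\sum_j\rho_j$ shows that the modulus in \eqref{eq:capacity} is at most $M/n$.
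\end{proof}

\section{Round points}\label{sec:round}

Throughout Sections \ref{sec:round}--\ref{sec:pointwise}, $h$ is a homeomorphism from $D(0,2)$ onto an open subset of a metric surface $X$, and it satisfies \eqref{eq:weak}. We denote
\[
\Omega=h(\D),\qquad f=(u,v)=h^{-1}.
\]
The closure of $\Omega$ is compact, so $\mu(\Omega)<\infty$. For $x\in\Omega$ and $D(f(x),t)\subset\D$, we write
\[
\Delta(x,t)=h(D(f(x),t)).
\]
The boundary of $\Delta(x,t)$ in $X$ is the image of the circle $\partial D(f(x),t)$. We state all estimates for $u$. They also hold for $v$, by interchanging the coordinates.

\begin{defi}
A Borel function $\rho\ge0$ in $L^2(\Omega)$ \emph{controls} a set $E\subset\Omega$ if
\begin{equation}\label{eq:control}
\Le^1\bigl(u(E\cap|\gamma|)\bigr)\le\int_\gamma\rho\,ds
\end{equation}
for almost every rectifiable path $\gamma$ in $\Omega$. The set $E$ is \emph{negligible} if the zero function controls it.
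\end{defi}

No measurability of $E$ is required. Points are negligible, and so are subsets and countable unions of negligible sets.

\begin{defi}\label{def:round}
Let $L\ge2$. A point $x\in\Omega$ is \emph{$L$-round} if there are arbitrarily small $s>0$ with
\begin{equation}\label{eq:round}
\Mod\Gamma\bigl(\Delta(x,s),X\setminus\Delta(x,Ls)\bigr)\le L.
\end{equation}
The set of $L$-round points is denoted by $G_L$. It increases with $L$. A point is \emph{round} if it lies in some $G_L$.
\end{defi}

The main result of this section is the following estimate.

\begin{prop}\label{prop:round}
For every open $U\subset\Omega$, the set $G_L\cap U$ is controlled by a function $\rho$ with
\[
\int\rho^2\,d\mu\le256L^3\Le^2(f(U)).
\]
\end{prop}

\begin{proof}
Fix $\delta>0$. For each $x\in G_L\cap U$, choose $s_x<\delta$ satisfying \eqref{eq:round} and $D(f(x),Ls_x)\subset f(U)$. The $5r$-covering lemma in the plane gives countably many points $x_i$, with radii $s_i=s_{x_i}$, such that the disks $D(f(x_i),s_i/5)$ are disjoint and the sets $\Delta(x_i,s_i)$ cover $G_L\cap U$. Let $\rho_i$ be admissible for the corresponding family in \eqref{eq:round}, with $\int\rho_i^2\,d\mu\le2L$. Set
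\[
\rho^\delta=\sup_i4Ls_i\rho_i.
\]
The square of a supremum is at most the sum of the squares, so
\begin{equation}\label{eq:roundenergy}
\int(\rho^\delta)^2\,d\mu\le32L^3\sum_is_i^2\le\frac{800}{\pi}L^3\Le^2(f(U))\le256L^3\Le^2(f(U)).
\end{equation}

Let $\gamma\colon[0,\ell]\to\Omega$ be rectifiable with $\diam f(|\gamma|)>2L\delta$. For $t\in\gamma^{-1}(G_L\cap U)$, choose $i$ with $\gamma(t)\in\Delta(x_i,s_i)$. Let $I_t$ be the component of $\gamma^{-1}(\Delta(x_i,Ls_i))$ containing $t$. This is a relatively open interval different from $[0,\ell]$. Hence one of its end points is mapped outside $\Delta(x_i,Ls_i)$, and $\int_{I_t}\rho_i\circ\gamma\,d\Le^1\ge1$. Consequently,
\[
\Le^1\bigl(u(\gamma(I_t))\bigr)\le2Ls_i\le\frac12\int_{I_t}\rho^\delta\circ\gamma\,d\Le^1.
\]
Let $O$ be the union of the intervals $I_t$, and let $P\subset O$ be compact. In a minimal finite cover of $P$ by these intervals, no point belongs to three of them. Therefore $\Le^1(u(\gamma(P)))\le\int_\gamma\rho^\delta\,ds$. Exhausting $O$ by an increasing sequence of compact sets, we obtain
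\[
\Le^1\bigl(u(G_L\cap U\cap|\gamma|)\bigr)\le\Le^1\bigl(u(\gamma(O))\bigr)\le\int_\gamma\rho^\delta\,ds.
\]
For a given nonconstant $\gamma$, this holds for all small $\delta$. The claim follows from \eqref{eq:roundenergy} and Lemma \ref{lem:limit}, applied with $\delta=1/n$.
\end{proof}

The next lemma is the reason why our constants may depend on the point.

\begin{lemm}\label{lem:null}
If $E\subset\Omega$ is controlled by some function and $\mu(E)=0$, then $E$ is negligible.
\end{lemm}

\begin{proof}
Let $\rho$ control $E$, and let $N\supset E$ be a Borel set with $\mu(N)=0$. For almost every $\gamma\colon[0,\ell]\to\Omega$, all subpaths satisfy \eqref{eq:control}, the function $\rho\circ\gamma$ is integrable, and $\Le^1(\gamma^{-1}(N))=0$. Fix such a path and a relatively open set $O\supset\gamma^{-1}(N)$. We apply \eqref{eq:control} on the closure of each component of $O$ and sum. This gives
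\[
\Le^1\bigl(u(E\cap|\gamma|)\bigr)\le\int_O\rho\circ\gamma\,d\Le^1.
\]
The right-hand side can be made arbitrarily small by the choice of $O$.
\end{proof}

For $x\in\Omega$ and $B(x,r)\subset\Omega$, we denote
\[
R_x(r)=\sup\{|f(y)-f(x)|:y\in U(x,r)\}.
\]
This function is positive and nondecreasing, and it tends to zero with $r$. We call $x$ \emph{slow} if $R_x(r)/r\to0$ as $r\to0^+$.

\begin{lemm}\label{lem:slow}
The set $S$ of slow points is negligible.
\end{lemm}

\begin{proof}
Let $\gamma$ be rectifiable and $x=\gamma(t)\in S$. If $t'\ne t$, then $\gamma(t')\in U(x,2|t'-t|)$. Hence $(u\circ\gamma)'(t)=0$. A real function on an interval maps the set where its derivative exists and vanishes onto a null set. Thus $\Le^1(u(S\cap|\gamma|))=0$.
\end{proof}

\section{Necks}\label{sec:necks}

\begin{defi}\label{def:neck}
Let $x\in\Omega$ and $M\ge1$. An \emph{$M$-neck} at $x$ is a pair $(r,J)$, where $r>0$ and $J$ is an open set, such that
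\begin{enumerate}
\item $U(x,r)\subset J$ and $\overline J\subset\Omega$;
\item $\partial J$ is the image of a path of length at most $r/8$, and $\partial J\subset B(x,3r)$;
\item $\mu(B(x,4r))\le Mr^2$.
\end{enumerate}
We call $x$ a \emph{neck point} if there is $M$ such that every neighbourhood of $x$ contains $\overline J$ for some $M$-neck $(r,J)$ at $x$.
\end{defi}

This section is devoted to the following result.

\begin{prop}\label{prop:necks}
The set $T$ of neck points is negligible.
\end{prop}

We first decompose $\Omega$ into layers of width $w>0$. For $y\in X$, let $N(y)$ be the least $n\ge0$ such that $y$ can be joined to $X\setminus\Omega$ by a concatenation of $n$ paths, each of diameter less than $w$. Thus $N$ is finite, and $N=0$ exactly on $X\setminus\Omega$. For $k\ge0$, let $K_k$ be the closure of $\{N\le k\}$. We have
\begin{equation}\label{eq:layer}
N\le k+1\ \text{ on every path of diameter less than $w$ that meets $K_k$.}
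\end{equation}
Indeed, by local path connectedness, each point of $K_k$ can be joined to $\{N\le k\}$ by an arbitrarily small path. In particular, $N\le k+1$ on $K_k$.

If $V$ is a component of the open set $X\setminus K_k\subset\Omega$, we write
\[
A_V=V\cap K_{k+1},\qquad V'=V\setminus K_{k+1},\qquad P_V=u(V').
\]
The level $k$ is regarded as part of the data of $V$. Let $\mathcal V_w$ be the countable family of all such components, of all levels, for which $V'\ne\emptyset$. The sets $A_V$ are pairwise disjoint Borel subsets of $\Omega$, and each $P_V$ is a nonempty open subset of $\R$.

\begin{lemm}\label{lem:crossing}
Let $V\in\mathcal V_w$. Every path meeting $V'$ and $X\setminus V$ has a subpath of diameter at least $w$ that lies in $A_V$ except possibly for its end points.
\end{lemm}

\begin{proof}
Let $k$ be the level of $V$. After reversing the path $\gamma$ if necessary, we find $a<b$ with $\gamma(a)\in V'$, $\gamma([a,b))\subset V$, and $\gamma(b)\in\partial V\subset K_k$. If $t\in[a,b)$ and $\gamma(t)\in V'$, then $\diam\gamma([t,b])\ge w$ by \eqref{eq:layer}. Let $c$ be the supremum of these $t$. Then $\diam\gamma([c,b])\ge w$ by continuity, and $\gamma((c,b))\subset A_V$.
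\end{proof}

\begin{lemm}\label{lem:lengtharea}
For $V\in\mathcal V_w$ we have $\mu(A_V)>0$, and the number $m_V=w^2/\mu(A_V)$ satisfies
\[
m_V\,\Le^1(P_V)^2\le\frac4\pi\Le^2(f(A_V)).
\]
\end{lemm}

\begin{proof}
For each $p\in P_V$, the line $\{p\}\times\R$ contains a segment joining $f(V')$ to $\partial\D$. By Lemma \ref{lem:crossing}, it has a subsegment $\beta_p$ that lies in $f(A_V)$ except for its end points and satisfies $\diam h(|\beta_p|)\ge w$. Let $\Gamma=\{\beta_p:p\in P_V\}$. The function $w^{-1}\chi_{A_V}$ is admissible for $h\Gamma$, so \eqref{eq:weak} gives
\[
\Mod\Gamma\le\frac4\pi\frac{\mu(A_V)}{w^2}.
\]
On the other hand, if $\rho$ is admissible for $\Gamma$, then Fubini's theorem gives $\Le^1(P_V)\le\int_{f(A_V)}\rho\,d\Le^2$. By the Cauchy--Schwarz inequality,
\[
0<\Le^1(P_V)^2\le\Le^2(f(A_V))\Mod\Gamma.
\]
Both claims follow.
\end{proof}

Next we show that a neck contributes a definite amount to the sum of the numbers $m_V$.

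\begin{lemm}\label{lem:oneneck}
Let $(r,J)$ be an $M$-neck at $x$, and let $w\le r/16$. There is a finite family $\mathcal F\subset\mathcal V_w$ with
\[
\sum_{V\in\mathcal F}m_V\ge\frac1{64M}
\]
such that each $V\in\mathcal F$ satisfies $x\in V'$ and $V\subset J$, and its level $k$ satisfies
\begin{equation}\label{eq:levels}
\partial J\subset K_k\quad\text{and}\quad K_k\cap U(x,r/2)=\emptyset.
\end{equation}
\end{lemm}

\begin{proof}
Let $p=\min_{\partial J}N$ and $q=\lfloor r/(8w)\rfloor+1$. Any two points of $\partial J$ are joined by a path of length at most $r/8<qw$. Hence $N\le p+q$ on $\partial J$. We consider the $q$ levels
\[
p+q\le k\le p+2q-1.
\]
For each of them, $\partial J\subset K_k$.

Let $y\in J\cap K_{k+1}$ and $n=N(y)$. Then $1\le n\le k+2\le p+2q+1$. Choose consecutive paths $\gamma_1,\dots,\gamma_n$, each of diameter less than $w$, leading from $y$ to $X\setminus\Omega$. Some $\gamma_j$ contains a point $y'\in\partial J$. Then $p\le N(y')\le n-j+1$, so $j\le2q+2$. Thus $y$ is joined to $\partial J$ by a path of diameter less than
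\[
(2q+2)w\le r/4+4w\le r/2.
\]
It follows that $y\in B(x,4r)$. It also follows that $y\notin U(x,r/2)$, since otherwise this path would lie in $U(x,r)\subset J$ and could not meet $\partial J$. We have shown that
\begin{equation}\label{eq:inball}
J\cap K_{k+1}\subset B(x,4r)\setminus U(x,r/2).
\end{equation}
As $U(x,r/2)\subset J$, this proves \eqref{eq:levels} and shows that $x\notin K_{k+1}$.

Let $V_k$ be the component of $X\setminus K_k$ containing $x$. Then $x\in V_k'$. Since $V_k$ is connected and misses $\partial J$, we have $V_k\subset J$. By \eqref{eq:inball}, the $q$ disjoint sets $A_{V_k}$ lie in $B(x,4r)$. The Cauchy--Schwarz inequality yields
\[
\sum_km_{V_k}\ge\frac{q^2w^2}{\sum_k\mu(A_{V_k})}\ge\frac{(r/8)^2}{Mr^2}=\frac1{64M}.\qedhere
\]
\end{proof}

\begin{lemm}\label{lem:divergence}
If $x$ is a neck point and $W$ is a neighbourhood of $x$, then
\[
\lim_{w\to0^+}\ \sum_{V\in\mathcal V_w,\ x\in V',\ V\subset W}m_V=\infty.
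\]
\end{lemm}

\begin{proof}
Let $M$ be as in Definition \ref{def:neck}, and fix $n$. Choose $M$-necks $(r_j,J_j)$ at $x$, for $1\le j\le n$, with $J_1\subset W$ and $\overline{J_{j+1}}\subset U(x,r_j/2)$. For $w\le\min_jr_j/16$, Lemma \ref{lem:oneneck} gives families $\mathcal F_1,\dots,\mathcal F_n$. If $i>j$, then $\partial J_i$ is a nonempty subset of $U(x,r_j/2)$. By \eqref{eq:levels}, no level occurs in both $\mathcal F_i$ and $\mathcal F_j$. So the families are disjoint, and the sum is at least $n/(64M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necks}]
Define
\[
\rho_w=\sum_{V\in\mathcal V_w}\frac{m_V\Le^1(P_V)}{w}\chi_{A_V}.
\]
Since the sets $A_V$ are disjoint, Lemma \ref{lem:lengtharea} gives
\begin{equation}\label{eq:neckenergy}
\int\rho_w^2\,d\mu=\sum_{V\in\mathcal V_w}m_V\Le^1(P_V)^2\le\frac4\pi\Le^2(\D)=4.
\end{equation}

Let $\gamma$ be a nonconstant rectifiable path in $\Omega$. Let $\mathcal V_w(\gamma)$ consist of those $V\in\mathcal V_w$ for which $\gamma$ meets both $V'$ and $X\setminus V$, and define the Borel function
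\[
\Psi_w=\sum_{V\in\mathcal V_w(\gamma)}m_V\chi_{P_V}\quad\text{on $\R$.}
\]
By Lemma \ref{lem:crossing}, $\int_\gamma\chi_{A_V}\,ds\ge w$ for every $V\in\mathcal V_w(\gamma)$. Therefore
\begin{equation}\label{eq:psi}
\int_\gamma\rho_w\,ds\ge\int_\R\Psi_w\,d\Le^1.
\end{equation}

Given $x\in T\cap|\gamma|$, choose a neighbourhood $W$ of $x$ that does not contain $|\gamma|$. Every $V$ appearing in the sum of Lemma \ref{lem:divergence} belongs to $\mathcal V_w(\gamma)$ and satisfies $u(x)\in P_V$. Hence $\Psi_{1/n}\to\infty$ at each point of $u(T\cap|\gamma|)$. If this set has positive outer measure, Fatou's lemma and \eqref{eq:psi} imply $\int_\gamma\rho_{1/n}\,ds\to\infty$. By \eqref{eq:neckenergy} and Lemma \ref{lem:limit}, this happens only for a family of modulus zero.
\end{proof}

\section{Pointwise conditions}\label{sec:pointwise}

We now relate the conditions of Theorem \ref{thm:general} to the three classes of points introduced above.

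\begin{prop}\label{prop:types}
Let $x\in\Omega$.
\begin{enumerate}
\item If $x$ satisfies (R), then $x$ is round.
\item Let $\lambda>1$ and $M\ge1$. If
\begin{equation}\label{eq:M}
\Mod\Gamma\bigl(\overline B(x,r),X\setminus B(x,\lambda r)\bigr)\le M
\end{equation}
for all small $r$, then $x$ is slow or $\lambda^2e^{600M}$-round.
\item If $x$ satisfies (D), then $x$ is round or a neck point.
\end{enumerate}
\end{prop}

For the proof we fix $x$ and write $z=f(x)$ and $R=R_x$. For $0<t<1-|z|$, let $\sigma_t$ be the closed path $\theta\mapsto h(z+te^{i\theta})$, $0\le\theta\le2\pi$. Thus $|\sigma_t|=\partial\Delta(x,t)$. The circles around $z$ with radii in $(a,b)$ have modulus $(2\pi)^{-1}\log(b/a)$. So \eqref{eq:weak} gives
\begin{equation}\label{eq:circles}
\Mod\{\sigma_t:a<t<b\}\ge\frac18\log\frac ba\quad\text{for $0<a<b<1-|z|$.}
\end{equation}
In particular, if $\rho\ge0$ is Borel and $\int\rho^2\,d\mu<\frac18\log(b/a)$, then some $\sigma_t$ with $a<t<b$ is rectifiable and satisfies $\int_{\sigma_t}\rho\,ds<1$.

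\begin{lemm}\label{lem:condenser}
Let $M,H\ge1$. Suppose that there are arbitrarily small $a>0$ for which one can find sets $E,F\subset X$ with the following properties:
\begin{itemize}
\item $\Mod\Gamma(E,F)\le M$;
\item $\sigma_t$ meets $E$ whenever $0<t<a$;
\item $\sigma_t$ meets $F$ whenever $Ha<t<1-|z|$.
\end{itemize}
Then $x$ is $He^{600M}$-round.
\end{lemm}

\begin{proof}
Let $\Lambda=e^{300M}$, and consider $a$ as above with $\Lambda Ha<1-|z|$. Choose $\rho$ admissible for $\Gamma(E,F)$ with $\int\rho^2\,d\mu\le2M$. Then $\int(4\rho)^2\,d\mu\le32M<\frac18\log\Lambda$. By \eqref{eq:circles}, there are $t_1\in(a/\Lambda,a)$ and $t_2\in(Ha,\Lambda Ha)$ such that $\sigma_{t_j}$ is rectifiable and $\int_{\sigma_{t_j}}\rho\,ds<1/4$ for $j=1,2$.

A rectifiable path $\gamma\in\Gamma(\Delta(x,a/\Lambda),X\setminus\Delta(x,\Lambda Ha))$ meets both $\sigma_{t_1}$ and $\sigma_{t_2}$. Hence an arc of $\sigma_{t_1}$, a subpath of $\gamma$, and an arc of $\sigma_{t_2}$ together join $E$ to $F$. It follows that $\int_\gamma\rho\,ds\ge1/2$. So this family has modulus at most $8M$, and \eqref{eq:round} holds with $s=a/\Lambda$ and $L=H\Lambda^2$.
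\end{proof}

\begin{lemm}\label{lem:growth}
Let $\lambda>1$ and $M,H\ge1$. If there are arbitrarily small $r$ for which both \eqref{eq:M} and $R(\lambda r)\le HR(r)$ hold, then $x$ is $He^{600M}$-round.
\end{lemm}

\begin{proof}
For such $r$, set $a=R(r)$, $E=U(x,r)$, and $F=X\setminus U(x,\lambda r)$. A path meeting $E$ and $F$ cannot stay in $B(x,\lambda r)$, so $\Mod\Gamma(E,F)\le M$. The set $f(E)$ is connected and contains $z$, so $\sigma_t$ meets $E$ for $t<a$. If $t>Ha\ge R(\lambda r)$, then $\sigma_t$ lies in $F$. Thus Lemma \ref{lem:condenser} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:types}]
For (1), let $M\ge1$ bound the moduli in (R), and let $A=(F,F')$ be one of the rings, with $F'\subset\Omega$. Denote
\[
a=\max_{y\in F}|f(y)-z|,\qquad b=\dist\bigl(z,\R^2\setminus f(\inter F')\bigr).
\]
If $a<t<b$, then $\sigma_t\in\Gamma^*(A)$. Hence $b\le e^{8M}a$ by \eqref{eq:circles}. Since $F$ is connected, $\sigma_t$ meets $F$ for $t<a$. The set $\R^2\setminus f(\inter F')$ is connected and unbounded by the Jordan curve theorem, so $\sigma_t$ meets $X\setminus\inter F'$ for $t>b$. As the rings shrink to $x$, we have $a\to0$. Lemma \ref{lem:condenser} applies with $H=e^{8M}$.

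For (2), suppose that $x$ is not $\lambda^2e^{600M}$-round. By Lemma \ref{lem:growth}, $R(r)<\lambda^{-2}R(\lambda r)$ for all small $r$. Iterating this and using the monotonicity of $R$, we get $R(r)=O(r^2)$. So $x$ is slow.

For (3), choose $M\ge1$ and a sequence of radii $r\to0^+$ with $\mu(B(x,4r))\le Mr^2$. Let $H=e^{600M}$ and $\rho=(8/r)\chi_{B(x,4r)}$. Then $\int\rho^2\,d\mu\le64M<\frac18\log H$. For each sufficiently small $r$ in the sequence, \eqref{eq:circles} provides $t\in(R(r),HR(r))$ such that $\sigma_t$ is rectifiable and
\begin{equation}\label{eq:short}
\int_{\sigma_t}\chi_{B(x,4r)}\,ds<r/8.
\end{equation}

Suppose first that $\sigma_t$ misses $B(x,2r)$ for infinitely many of these radii. For them, the connected set $U(x,2r)$ lies in $\Delta(x,t)$, so $R(2r)\le t\le HR(r)$. By \eqref{eq:annulus} and Lemma \ref{lem:growth}, $x$ is round.

Otherwise $\sigma_t$ meets $B(x,2r)$ for all small $r$ in the sequence. Then \eqref{eq:short} prevents $\sigma_t$ from leaving $B(x,3r)$, and so its length is less than $r/8$. Since $t>R(r)$, we have $U(x,r)\subset\Delta(x,t)$. Hence $(r,\Delta(x,t))$ is an $M$-neck at $x$. As $t<HR(r)\to0$, the point $x$ is a neck point.
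\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
All points of $X$ have zero capacity, by Lemma \ref{lem:capacity} and the assumption on $\Sigma$. Fix $x_0\in X$, and let $h$ be given by Lemma \ref{lem:chart}. By Theorem \ref{thm:known}, it suffices to prove that $f\colon\Omega\to\D$ is quasiconformal.

Proposition \ref{prop:types} shows that
\begin{equation}\label{eq:decomposition}
\Omega=(\Sigma\cap\Omega)\cup S\cup T\cup\bigcup_{L=2}^\infty G_L.
\end{equation}
By \eqref{eq:federer} and \eqref{eq:annulus}, almost every point satisfies \eqref{eq:M} for all small $r$, with $\lambda=2$ and $M=13$. Set $L_0=4e^{600\cdot13}$. Then Proposition \ref{prop:types} (2) gives
\[
\mu\bigl(\Omega\setminus(S\cup G_{L_0})\bigr)=0.
\]
For each $L$, the set $G_L\setminus(S\cup G_{L_0})$ thus has measure zero, and it is controlled by Proposition \ref{prop:round}. By Lemma \ref{lem:null}, it is negligible. The sets $S$ and $T$ are negligible by Lemma \ref{lem:slow} and Proposition \ref{prop:necks}, and so is the countable set $\Sigma\cap\Omega$. We conclude from \eqref{eq:decomposition} that $\Omega\setminus G_{L_0}$ is negligible.

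Let $U\subset\Omega$ be open, and let $\rho$ be given by Proposition \ref{prop:round} for $G_{L_0}\cap U$. For almost every $\gamma\colon[0,\ell]\to U$,
\[
|u(\gamma(0))-u(\gamma(\ell))|\le\Le^1\bigl(u(|\gamma|)\bigr)\le\Le^1\bigl(u(G_{L_0}\cap|\gamma|)\bigr)\le\int_\gamma\rho\,ds.
\]
The same argument applies to $v$. Adding the two functions obtained, we get a weak upper gradient of $f|_U$ whose square integral is at most $C\Le^2(f(U))$, where $C=1024L_0^3$. The case $U=\Omega$ shows that $g_f$ exists. By minimality,
\begin{equation}\label{eq:distortion}
\int_Ug_f^2\,d\mu\le C\Le^2(f(U))
\end{equation}
for all open $U\subset\Omega$. By the outer regularity of $\Le^2$, the inequality \eqref{eq:distortion} extends to all Borel sets.

Finally, let $\Gamma$ be a path family in $\Omega$ and let $\eta$ be admissible for $f\Gamma$. By \eqref{eq:chain}, the function $(\eta\circ f)g_f$ is admissible for $\Gamma$ outside a subfamily of modulus zero. By \eqref{eq:distortion},
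\[
\Mod\Gamma\le\int_\Omega(\eta\circ f)^2g_f^2\,d\mu\le C\int_\D\eta^2\,d\Le^2.
\]
Hence $\Mod\Gamma\le C\Mod f\Gamma$. Together with \eqref{eq:weak}, this shows that $f$ is quasiconformal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Apply Theorem \ref{thm:general} with $\Sigma=\emptyset$, and then Theorem \ref{thm:known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rings}]
The sufficiency of (R) is contained in Theorem \ref{thm:general}. Conversely, let $X$ be reciprocal and $x\in X$. By Theorem \ref{thm:known}, there is a $K$-quasiconformal homeomorphism $\phi$ from $\D$ onto a neighbourhood of $x$ with $\phi(0)=x$. For $0<s<1/2$, the ring $A=(\phi(\overline D(0,s)),\phi(\overline D(0,2s)))$ satisfies $\Mod\Gamma(A)\le2\pi K/\log2$ and $\Mod\Gamma^*(A)\le K\log2/(2\pi)$. Thus (R) holds.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Collapsed Cantor sets}
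Weights vanishing on a Cantor set are a standard source of non-reciprocal surfaces; see \cite[Example 2.1]{Raj17} and \cite{IR22}. A non-reciprocal surface all of whose points have zero capacity is given in \cite[Proposition 1.11]{NR26}. Theorem \ref{thm:sharp} is a quantitative refinement of these examples.

\begin{lemm}\label{lem:collapse}
Let $C\subset\R$ be closed and nowhere dense with $\Le^1(C)>0$, and let $E=C\times C$. Let $W\colon\R^2\to[0,\infty)$ be bounded, zero on $E$, and positive and continuous on $\R^2\setminus E$. Suppose that $d$ is a distance on $\R^2$ that induces the usual topology and satisfies
\begin{enumerate}
\item[(i)] $d(p,q)\le\int_{[p,q]}W\,ds$ for every line segment $[p,q]$;
\item[(ii)] $d(p,q)/|p-q|\to W(p_0)$ as $p,q\to p_0$ with $p\ne q$, for every $p_0\notin E$.
\end{enumerate}
Then $(\R^2,d)$ is a non-reciprocal metric surface, and $\mu=W^2\Le^2$.
\end{lemm}

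\begin{proof}
The function $\Phi(t)=\int_0^t\chi_{\R\setminus C}\,d\Le^1$ is strictly increasing, and $\Le^1(\Phi(C))=0$. Given $p,q\in E$, we apply (i) to a horizontal and a vertical segment meeting at $(q_1,p_2)$. This gives
\[
d(p,q)\le(\sup W)\bigl(|\Phi(p_1)-\Phi(q_1)|+|\Phi(p_2)-\Phi(q_2)|\bigr).
\]
So $(E,d)$ is a Lipschitz image of the null set $\Phi(C)\times\Phi(C)$, and $\mu(E)=0$. Now (ii) implies $\mu=W^2\Le^2$.

Let $I$ be a compact interval with $\Le^1(I\cap C)>0$, and let $Q=I\times I$. Suppose that $\rho$ is admissible in $(\R^2,d)$ for the paths joining the vertical sides of $Q$. By (i),
\[
1\le\int_{I\setminus C}(\rho W)(t,y)\,d\Le^1(t)\quad\text{for every $y\in I\cap C$.}
\]
We integrate over $y$ and apply the Cauchy--Schwarz inequality to get
\[
\int\rho^2\,d\mu\ge\frac{\Le^1(I\cap C)}{\Le^1(I\setminus C)}.
\]
The same bound holds for the other pair of sides. As $I$ shrinks to a density point of $C$, both moduli of $Q$ tend to infinity. So the surface is not reciprocal.
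\end{proof}

We use the following sets. Let $\tau_1>\tau_2>\dots$ be reciprocals of positive integers, and define
\begin{equation}\label{eq:cantor}
C_0=\R\setminus\bigcup_{k=1}^\infty\bigcup_{j\in\mathbb Z}\bigl(j\tau_k,(j+2^{-k-1})\tau_k\bigr).
\end{equation}
Then $C_0$ is closed and nowhere dense, and $\Le^1(C_0\cap[0,1])\ge1/2$. By counting periods, every bounded interval $I$ satisfies
\begin{equation}\label{eq:gaps}
\Le^1(I\setminus C_0)\ge2^{-k-2}\Le^1(I)\quad\text{if $\Le^1(I)\ge\tau_k$.}
\end{equation}
For a bounded Borel function $g\ge0$ on $\R^2$, let $d_g(p,q)$ be the infimum of $\int_\gamma g\,ds$ over polygonal paths from $p$ to $q$.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
Choose $\tau_k$ so that $\varphi\ge2^{k+6}$ on $(0,\tau_k)$. Let $C=C_0$, $W=\chi_{\R^2\setminus E}$, and $d=d_W$. With $\Phi$ as in the previous proof,
\[
\max_{j=1,2}|\Phi(p_j)-\Phi(q_j)|\le d(p,q)\le|p-q|.
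\]
Since $\Phi$ is a homeomorphism of $\R$, the distance $d$ induces the usual topology. It is locally Euclidean outside $E$. So Lemma \ref{lem:collapse} applies.

Let $p\in\R^2$ and $\tau_{k+1}\le r<\tau_k$. Then $B(p,r)\subset I_1\times I_2$, where $I_j=\{t:|\Phi(t)-\Phi(p_j)|<r\}$. We have $\Le^1(I_j)\ge\Le^1(I_j\setminus C)=2r$, so \eqref{eq:gaps} gives $\Le^1(I_j)\le2^{k+4}r$. Therefore
\[
\mu(B(p,r))\le\Le^2\bigl((I_1\times I_2)\setminus E\bigr)\le2r\bigl(\Le^1(I_1)+\Le^1(I_2)\bigr)\le2^{k+6}r^2\le\varphi(r)r^2.
\]
The claim holds with $r_0=\tau_1$.
\end{proof}

\subsection{Lower limits of moduli}
In this subsection we take $\tau_k=2^{-4^k}$ in \eqref{eq:cantor}, and we let $C=C_0\cap[0,1]$ and $E=C\times C$.

\begin{lemm}\label{lem:cutoff}
Let $p\in E$ and $\delta>0$. There is a smooth $\psi\colon\R^2\to[0,1]$, with support of Euclidean diameter less than $\delta$, such that $\psi=1$ near $p$, $\nabla\psi=0$ near $E$, and $\int|\nabla\psi|^2\,d\Le^2\le1$.
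\end{lemm}

\begin{proof}
Fix $k$, and let $s=2^{-i}$ with $4^k<i\le2\cdot4^k$. Then $s\ge\tau_{k+1}$. By \eqref{eq:gaps}, each open interval of length $s$ meets $\R\setminus C$ in an open set of measure at least $2^{-k-3}s$. This open set contains the compact support of a smooth function with values in $[0,2^{k+4}/s]$ and integral one.

Integrating such functions, we obtain for $j=1,2$ a smooth $\psi_{s,j}\colon\R\to[0,1]$ that equals one on $[p_j-s,p_j+s]$ and vanishes outside $(p_j-2s,p_j+2s)$. It is locally constant near $C$ and satisfies $\int|\psi_{s,j}'|^2\,d\Le^1\le2^{k+5}/s$. The product $\psi_s(q)=\psi_{s,1}(q_1)\psi_{s,2}(q_2)$ is locally constant near $E$, and $\int|\nabla\psi_s|^2\,d\Le^2\le2^{k+8}$.

The gradients of these $4^k$ functions are nonzero on disjoint sets. So their average $\psi$ satisfies $\int|\nabla\psi|^2\,d\Le^2\le2^{8-k}$. It is supported in a square of side length $2\tau_k$. The claim follows by taking $k$ large.
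\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2)]
Set $\delta_0=a_0=1$. For $n\ge1$ we make the following choices in order.
\begin{itemize}
\item Choose $0<\delta_n\le\delta_{n-1}/2$ so that $g_1,\dots,g_{n-1}$ vanish on the Euclidean $\delta_n$-neighbourhood of $E$.
\item By compactness, choose a finite family $\mathcal F_n$ of functions from Lemma \ref{lem:cutoff}, with $\delta=\delta_n$, such that the sets $\{\psi=1\}$ cover $E$. Let $g_n=\sum_{\psi\in\mathcal F_n}|\nabla\psi|$. This function is continuous and has compact support disjoint from $E$.
\item Choose $0<a_n\le a_{n-1}/2$ with $a_n\sup g_n\le2^{-n}$ and $a_n^{1/n}\,\#\mathcal F_n\le1$.
\end{itemize}
Let $\theta\colon[0,\infty)\to[0,1]$ be continuous and nondecreasing with $\theta(0)=0$ and $\theta(\delta_n)=a_n$. Set $g_0=\theta(\dist(\cdot,E))$, using the Euclidean distance, and define
\[
d=d_{g_0}+\sum_{n=1}^\infty a_n\min\{1,d_{g_n}\},\qquad W=g_0+\sum_{n=1}^\infty a_ng_n.
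\]
The function $W$ is continuous and bounded, and it vanishes exactly on $E$. Condition (i) of Lemma \ref{lem:collapse} is clear. For a bounded continuous $g\ge0$, we have $d_g(p,q)/|p-q|\to g(p_0)$ as $p,q\to p_0$. So (ii) follows by dominated convergence. Also,
\begin{equation}\label{eq:lipschitz}
|\psi(p)-\psi(q)|\le\min\{1,d_{g_n}(p,q)\}\le d(p,q)/a_n\quad\text{for $\psi\in\mathcal F_n$.}
\end{equation}
Hence $d(p,q)\ge a_n$ if $p\in E$ and $|p-q|\ge\delta_n$. Together with (i) and the positivity of $g_0$ outside $E$, this shows that $d$ is a distance inducing the usual topology. By Lemma \ref{lem:collapse}, $X=(\R^2,d)$ is a non-reciprocal metric surface with $\mu=W^2\Le^2$.

At a point outside $E$, condition (ii) implies that $\Theta_*=1$ and that the moduli in the claim converge to $2\pi/\log8<4$.

Let $p\in E$, and choose $\psi\in\mathcal F_n$ with $\psi(p)=1$. If $\psi(q)\ne0$, then $|p-q|<\delta_n$. On the segment $[p,q]$ we then have $g_0\le a_n$ and $g_1=\dots=g_{n-1}=0$. Therefore
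\begin{equation}\label{eq:support}
d(p,q)\le a_n+\sum_{k\ge n}a_k\le3a_n.
\end{equation}
So $\psi=0$ outside $B(p,4a_n)$, while $\psi\ge1/2$ on $\overline B(p,a_n/2)$ by \eqref{eq:lipschitz}. The function $\psi$ is Lipschitz on $X$. Its pointwise Lipschitz constant equals $|\nabla\psi|/W$ outside $E$ and vanishes near $E$. Twice this function is thus admissible for the paths joining the two sets, and
\[
\Mod\Gamma\bigl(\overline B(p,a_n/2),X\setminus B(p,4a_n)\bigr)\le4\int|\nabla\psi|^2\,d\Le^2\le4.
\]
This proves the bound for the lower limit. The proof of Lemma \ref{lem:capacity} now shows that all points have zero capacity.

Lastly, by \eqref{eq:support}, the sets $E\cap\{\psi=1\}$ with $\psi\in\mathcal F_n$ have diameter at most $3a_n$ in $X$. They cover $E$, and $(3a_n)^s\,\#\mathcal F_n\le3^sa_n^{s-1/n}\to0$ for every $s>0$. Hence $E$ has Hausdorff dimension zero in $X$.
\end{proof}

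The truncations in the definition of $d$ are used in \eqref{eq:support}, and we do not know whether they can be avoided.

\begin{ques}
Can the upper limit in (M) be replaced by a lower limit when $X$ is a length space?
\end{ques}

\subsection{Surfaces with boundary}
Suppose that $X$ has locally finite Hausdorff $2$-measure and is homeomorphic to a connected $2$-manifold with boundary. By \cite[Theorem 1.10]{NR26}, $X$ is reciprocal if its interior is reciprocal and its boundary points have zero capacity. If every point of $X$ satisfies (D) or (M), the first requirement follows from Theorem \ref{thm:general}, and the second from the proof of Lemma \ref{lem:capacity}. Thus finite lower density at every point implies reciprocity for surfaces with boundary as well.

\end{document}
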